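\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title{An elementary proof of the $\beta$-mixing bound for
max-infinitely divisible random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ be a continuous max-infinitely divisible random field with exponent
measure $\mu$, and let $\beta(S_1,S_2)$ be the absolute regularity coefficient
of its restrictions to two disjoint closed sets. Dombry and Eyi-Minko proved
that
$\beta(S_1,S_2)\leq 2\int\bbP[f\not<_{S_1}\eta,\ f\not<_{S_2}\eta]\,\mu(df)$,
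where $f\not<_S\eta$ says that $f\geq\eta$ somewhere on $S$.

We give a short proof that needs neither extremal point processes nor Palm
theory. Once rounded to a finite grid, the field is a function of finitely many
independent Bernoulli variables, and the bound follows by applying a four-term
identity twice. The proof also shows that ties between $f$ and $\eta$ need not
be counted. The constant $2$ is optimal.
\end{abstract}

\section{Introduction}

Max-infinitely divisible (max-i.d.) random fields form a class of models for
spatial extremes that contains the max-stable fields. Their structure was
described by Gin\'e, Hahn and Vatan \cite{GHV90}: after a normalization of the
margins, a continuous max-i.d.\ field $\eta$ is essentially the pointwise
maximum of a Poisson point process of functions, whose intensity $\mu$ is
called the exponent measure.

The ergodic theory of these fields was developed by Weintraub \cite{W91} and
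Stoev \cite{S08} in the stable case, and by Kabluchko and Schlather \cite{KS10}
in general. Dombry and Eyi-Minko \cite{DEM12} then obtained a quantitative
result. Their main theorem bounds, in terms of $\mu$, the $\beta$-mixing
coefficient between the restrictions of $\eta$ to two sets $S_1$ and $S_2$.
They deduce from it a central limit theorem on $\bbZ^d$ and the asymptotic
normality of several estimators.

The proof in \cite{DEM12}, which is the only one we know of, works with the
Poisson points that attain the maximum somewhere on $S_1$. The conditional law
of the other points, given these extremal ones, is computed with the
multivariate Slivnyak formula (Lemma 3.2 and Appendix A.2 there). This law is
used to build a coupling (Proposition 3.1 there), whose probability of failure
is estimated with Slivnyak's formula again.

The purpose of this note is to replace all of these steps by a computation on
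finitely many coin tosses. Rounding commutes with maxima, so the rounded field
only records which of finitely many disjoint sets of functions contain a
Poisson point, and these events are independent. The two restrictions are
dependent because they read the same coins. We give the second restriction
coins of its own, one at a time. Each replacement changes an expectation by a
mixed second difference, which vanishes unless the coin can raise the field on
both $S_1$ and $S_2$. This accounts for the integrand in the bound. A second
difference of an indicator function is at most $2$ in absolute value, which
accounts for the constant.

Replacing one coordinate at a time is a classical idea. The computation for a
single coin is that of the splitting method of van den Berg and Kesten
\cite{BK85} and van den Berg and Fiebig \cite{BF87}; see Cerf and Tesio
\cite[Section 2.2]{CT26}. The same telescoping underlies Chatterjee's
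covariance identity \cite[Lemma 2.3]{C08}, and our monotonicity step is a form
of Harris's inequality \cite{H60}. Related covariance identities are due to
Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPS98} for infinitely divisible
vectors, to Last and Penrose \cite{LP11} for Poisson functionals, and to
Costac\`eque and Decreusefond \cite{CD25} for max-i.d.\ vectors. Our
contribution is to show that this method yields the total variation bound of
\cite{DEM12}, with its exact constant. None of the results just quoted is
assumed in the proof.

Section 2 fixes the notation and states the results, and Section 3 proves them.
The standard facts from measure theory that we use are recalled in the Appendix.

\section{Framework and results}

We work in the setting of \cite{DEM12}. Let $T$ be a locally compact metric
space. As in Appendix A.1 of that paper, $T$ is a countable union of compact
sets; this matters only for measurability (see Appendix \ref{sec:meas} below).
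For closed $S\subset T$, let $\bbC(S)$ be the space of continuous functions
$S\to[0,+\infty)$, with the topology of locally uniform convergence and its
Borel $\sigma$-field. Put $\bbC_0=\bbC(T)\setminus\{0\}$, and let $\mu$ be a
Borel measure on $\bbC_0$ such that
\begin{equation}\label{eq:mu}
\mu\big[\sup\nolimits_K f>\varepsilon\big]<\infty
\quad\text{for every compact $K\subset T$ and every $\varepsilon>0$.}
\end{equation}
The max-i.d.\ field with exponent measure $\mu$ is
\[
\eta(t)=\max_{\phi\in\Phi}\phi(t),\quad t\in T,
\]
where $\Phi$ is a Poisson point process with intensity $\mu$ and
$\max\emptyset=0$. By \eqref{eq:mu}, almost surely the maximum is attained
whenever it is positive, and $\eta$ is continuous.

The $\beta$-mixing coefficient of two random elements $X$ and $Y$ is
\[
\beta(X,Y)=\sup_C\big|\bbP[(X,Y)\in C]-\bbP[(X,Y')\in C]\big|,
\]
where $Y'$ is a copy of $Y$ independent of $X$, and $C$ runs over the product
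$\sigma$-field. We write $\eta_S$ for the restriction of $\eta$ to $S$, and
$\beta(S_1,S_2)$ for $\beta(\eta_{S_1},\eta_{S_2})$. Two functions are compared
on $S$ as follows:
\begin{align*}
f\not\leq_S g\quad&\text{means that $f(s)>g(s)$ for some $s\in S$},\\
f\not<_S g\quad&\text{means that $f(s)\geq g(s)$ for some $s\in S$}.
\end{align*}

\begin{theo}\label{theo:main}
If $\eta$ is the max-i.d.\ field with exponent measure $\mu$ and
$S_1,S_2\subset T$ are disjoint and closed, then
\begin{align}
\beta(S_1,S_2)
&\leq 2\int_{\bbC_0}\bbP[f\not\leq_{S_1}\eta,\ f\not\leq_{S_2}\eta]\,\mu(df)
\label{eq:strict}\\
&\leq 2\int_{\bbC_0}\bbP[f\not<_{S_1}\eta,\ f\not<_{S_2}\eta]\,\mu(df).
\label{eq:DEM}
\end{align}
\end{theo}

The bound \eqref{eq:DEM} is Theorem 2.1 of \cite{DEM12}. Since
$f\not\leq_S\eta$ implies $f\not<_S\eta$, only \eqref{eq:strict} has to be
proved.

For countable sets one gets a bound in terms of pairs of sites. It is explicit
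when $\eta$ is simple max-stable. In that case
$\bbP[\eta(s)\leq y]=e^{-1/y}$ for $y>0$, and the extremal coefficient
$\theta(s_1,s_2)$ is determined by
$\bbP[\eta(s_1)\vee\eta(s_2)\leq y]=e^{-\theta(s_1,s_2)/y}$, where $\vee$
denotes the maximum.

\begin{cor}\label{cor:pairs}
Assume in addition that $S_1$ and $S_2$ are at most countable. Then
\[
\beta(S_1,S_2)\leq 2\sum_{s_1\in S_1}\sum_{s_2\in S_2}
\int_{\bbC_0}\bbP[\eta(s_1)<f(s_1),\ \eta(s_2)<f(s_2)]\,\mu(df).
\]
For a simple max-stable field, this gives
\[
\beta(S_1,S_2)\leq 2\sum_{s_1\in S_1}\sum_{s_2\in S_2}[2-\theta(s_1,s_2)].
\]
\end{cor}

This recovers Corollaries 2.1 and 2.2 of \cite{DEM12}, the latter with $2$ in
place of $4$. That gain does not come from our method, but from an estimate of
the integral due to Dombry, Ribatet and Stoev \cite[Lemma 1]{DRS18}.

The following example compares the two bounds of Theorem \ref{theo:main}.

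\begin{ex}
Let $T=\{1,2\}$ and $\mu=\lambda\delta_{(1,1)}$ with $\lambda>0$. Then
$\eta(1)=\eta(2)$ is a Bernoulli variable with parameter $1-e^{-\lambda}$, and
\[
\beta(\{1\},\{2\})=2e^{-\lambda}(1-e^{-\lambda}).
\]
The bounds \eqref{eq:strict} and \eqref{eq:DEM} equal $2\lambda e^{-\lambda}$
and $2\lambda$ respectively. Letting $\lambda\to0$ shows that the constant $2$
cannot be lowered in either of them. Letting $\lambda\to\infty$ shows that
\eqref{eq:strict} can be small while \eqref{eq:DEM} is trivial.
\end{ex}

\section{Proofs}

\subsection{Mixing properties of Bernoulli maxima}

We begin with a finite version of the theorem. For vectors, $\vee$ and $\leq$
are taken componentwise, so that $u\not\leq x$ means that some component of $u$
exceeds the corresponding component of $x$.

\begin{prop}\label{prop:coins}
Let $B_1,\dots,B_n$ be independent Bernoulli variables with parameters
$p_1,\dots,p_n$. Given vectors $u_k\in[0,+\infty)^{d_1}$ and
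$v_k\in[0,+\infty)^{d_2}$, set $X=\bigvee_{k}B_ku_k$ and
$Y=\bigvee_{k}B_kv_k$. Then
\[
\beta(X,Y)\leq 2\sum_{k=1}^n p_k\,\bbP[u_k\not\leq X,\ v_k\not\leq Y].
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:coins}]
Let $(B'_k)$ be an independent copy of $(B_k)$ and define
\[
Y_k=\bigvee_{j\leq k}B_jv_j\ \vee\ \bigvee_{j>k}B'_jv_j,\quad 0\leq k\leq n.
\]
Thus $Y_n=Y$, while $Y_0$ is a copy of $Y$ independent of $X$. For a real
function $h$, put
\[
\Delta_kh(x,y)=h(x\vee u_k,y\vee v_k)-h(x\vee u_k,y)-h(x,y\vee v_k)+h(x,y),
\]
which vanishes if $u_k\leq x$ or $v_k\leq y$. We claim that, for
$1\leq k\leq n$,
\begin{equation}\label{eq:key}
\bbE[h(X,Y_k)]-\bbE[h(X,Y_{k-1})]=p_k\,\bbE[\Delta_kh(X,Y_k)].
\end{equation}
To see this, condition on $(B_j,B'_j)_{j\neq k}$. Then, for some fixed $x$ and
$y$,
\[
X=x\vee B_ku_k,\qquad Y_k=y\vee B_kv_k,\qquad Y_{k-1}=y\vee B'_kv_k.
\]
The law of $(B_k,B_k)$ minus that of $(B_k,B'_k)$ has mass $p_k(1-p_k)$ at
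$(1,1)$ and $(0,0)$, and mass $-p_k(1-p_k)$ at $(1,0)$ and $(0,1)$. So the left
side of \eqref{eq:key} becomes $p_k(1-p_k)\Delta_kh(x,y)$. So does the right
side, because $\Delta_kh(X,Y_k)$ equals $\Delta_kh(x,y)$ when $B_k=0$ and
vanishes when $B_k=1$.

We use \eqref{eq:key} twice. First, take for $h$ the function
$g_j(x,y)=1_{\{u_j\not\leq x\}}1_{\{v_j\not\leq y\}}$. Both of its factors are
nonincreasing, so that
\[
\Delta_kg_j(x,y)=
\big(1_{\{u_j\not\leq x\}}-1_{\{u_j\not\leq x\vee u_k\}}\big)
\big(1_{\{v_j\not\leq y\}}-1_{\{v_j\not\leq y\vee v_k\}}\big)\geq0.
\]
Hence $\bbE[g_j(X,Y_k)]$ is nondecreasing in $k$, and in particular it is at
most $\bbE[g_j(X,Y)]$.

Second, take for $h$ an indicator function $1_C$. Then $|\Delta_kh|\leq2g_k$,
and summing \eqref{eq:key} over $k$ gives
\begin{align*}
\big|\bbP[(X,Y)\in C]-\bbP[(X,Y_0)\in C]\big|
&\leq2\sum_{k=1}^np_k\,\bbE[g_k(X,Y_k)]\\
&\leq2\sum_{k=1}^np_k\,\bbE[g_k(X,Y)].\qedhere
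\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Fix finite sets $D_1\subset S_1$, $D_2\subset S_2$ and an integer $m\geq1$. We
round functions by setting
\[
q_m(r)=\min(m,2^{-m}\lfloor2^mr\rfloor),\quad r\geq 0,
\]
\[
U(f)=\big(q_m(f(s))\big)_{s\in D_1},\qquad
V(f)=\big(q_m(f(s))\big)_{s\in D_2}.
\]
The map $(U,V)$ takes finitely many nonzero values
$(u_1,v_1),\dots,(u_n,v_n)$. Their preimages $A_1,\dots,A_n$ are disjoint Borel
subsets of $\bbC_0$. The variables $B_k=1_{\{\Phi\cap A_k\neq\emptyset\}}$ are
therefore independent, with parameters
\[
p_k=1-e^{-\mu(A_k)}\leq\mu(A_k).
\]
Since $q_m$ is nondecreasing and $q_m(0)=0$, rounding commutes with the maximum
that defines $\eta$:
\[
U(\eta)=\bigvee_kB_ku_k,\qquad V(\eta)=\bigvee_kB_kv_k.
\]
Moreover, $q_m(f(s))>q_m(\eta(s))$ implies $f(s)>\eta(s)$. Hence, for every
$f\in A_k$, the event $\{u_k\not\leq U(\eta),\ v_k\not\leq V(\eta)\}$ is
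contained in $\{f\not\leq_{S_1}\eta,\ f\not\leq_{S_2}\eta\}$. Proposition
\ref{prop:coins} now yields
\begin{align}
\beta(U(\eta),V(\eta))
&\leq2\sum_{k=1}^n\mu(A_k)\,\bbP[u_k\not\leq U(\eta),\ v_k\not\leq V(\eta)]
\nonumber\\
&\leq2\int_{\bbC_0}\bbP[f\not\leq_{S_1}\eta,\ f\not\leq_{S_2}\eta]\,\mu(df).
\label{eq:rounded}
\end{align}

It remains to remove the rounding. Consider the sets
\[
\big\{(f_1,f_2)\in\bbC(S_1)\times\bbC(S_2);\ (U(f_1),V(f_2))\in C\big\}
\]
as $D_1,D_2,m$ and $C$ vary. They form an algebra, because enlarging $D_1$,
$D_2$ or $m$ refines the rounding (note that $q_m=q_m\circ q_{m+1}$). This
algebra generates the product $\sigma$-field, because $q_m(r)\to r$ as
$m\to\infty$. A total variation distance can be computed on a generating
algebra (Appendix \ref{sec:algebra}), so
\[
\beta(S_1,S_2)=\sup_{D_1,D_2,m}\beta(U(\eta),V(\eta)),
\]
and \eqref{eq:strict} follows from \eqref{eq:rounded}.\qed

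\begin{rem}
The coupling of \cite{DEM12} also gives estimates for the mixing coefficient of
the extremal point processes themselves (Theorem 3.1 there). Our proof bypasses
that intermediate statement and does not recover it.
\end{rem}

\subsection{Proof of Corollary \ref{cor:pairs}}

The first inequality follows from \eqref{eq:strict} by a union bound over
$(s_1,s_2)$. Suppose now that $\eta$ is simple max-stable. For $y>0$, the void
probabilities of $\Phi$ give $\mu[f(s_i)>y]=1/y$ and
$\mu[f(s_1)\vee f(s_2)>y]=\theta(s_1,s_2)/y$. By inclusion--exclusion,
\[
\mu\big[\min(f(s_1),f(s_2))>y\big]=[2-\theta(s_1,s_2)]/y.
\]
If $Z$ has the common law of $\eta(s_1)$ and $\eta(s_2)$, then
\[
\bbP[\eta(s_1)<f(s_1),\ \eta(s_2)<f(s_2)]\leq\bbP[Z<\min(f(s_1),f(s_2))].
\]
By Tonelli's theorem, the $\mu$-integral of the right side is
$[2-\theta(s_1,s_2)]\,\bbE[1/Z]$. Finally $\bbE[1/Z]=1$, since $1/Z$ is a
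standard exponential variable.\qed

\appendix
\section{Auxiliary results}

\subsection{Total variation on a generating algebra}\label{sec:algebra}

Let $P$ and $Q$ be probability measures on the $\sigma$-field generated by an
algebra $\mathcal A$. By the approximation theorem
\cite[\S13, Theorem D]{H50}, for every $C\in\sigma(\mathcal A)$ and
$\varepsilon>0$ there is $A\in\mathcal A$ with
$(P+Q)(A\triangle C)<\varepsilon$. Consequently,
\[
\sup_{C\in\sigma(\mathcal A)}|P(C)-Q(C)|=\sup_{A\in\mathcal A}|P(A)-Q(A)|.
\]

\subsection{Measurability}\label{sec:meas}

Because $T$ is $\sigma$-compact, $\mu$ is $\sigma$-finite, and for closed $S$
the space $\bbC(S)$ is Polish, with Borel $\sigma$-field generated by the
evaluations $f\mapsto f(s)$. The set $\{(f,g);\ f\not\leq_Sg\}$ is open, and
$\{(f,g);\ f\not<_Sg\}$ is a countable union of closed sets. The integrands in
Theorem \ref{theo:main} are thus measurable.

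Section \ref{sec:proof} makes no other use of $\sigma$-compactness. For
arbitrary $T$, it bounds the $\beta$-mixing coefficient between the
$\sigma$-fields $\sigma(\eta(s),\,s\in S_i)$, $i=1,2$, in the same way. Should
measurability fail, the bound holds with inner probabilities and a lower
integral.

\end{document}
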